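\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Tr}{trace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\A}{{\mathbb{A}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\fM}{{\mathfrak{M}}}
\newcommand{\fP}{{\mathfrak{P}}}
\newcommand{\bew}{\noindent\underline{Proof.}\ }
\newcommand{\eb}{\phantom{zzz}\hfill{$\square$}\smallskip}

\begin{document}
\begin{center}
{\Large\bf Orders of automorphisms of extremal unimodular lattices\\ in dimension 72.}
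\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{\baselineskip}

{\sc Abstract.}
{\small
Nebe showed that her lattice $\Gamma_{72}$ is the only extremal even unimodular lattice of dimension 72 with an automorphism whose minimal polynomial has an irreducible factor of degree $>36$. We prove that an automorphism of order $n$ with $\varphi(n)>36$ is enough. Even $\varphi(n)>24$ suffices, unless $n\in\{80,120\}$ or the characteristic polynomial is $\Phi_n^2$. We also show that $\Gamma_{72}$ is the only such lattice for which the order of the automorphism group has at least five distinct prime divisors.
}

\section{Introduction}

This paper continues Nebe's study of the symmetries of extremal lattices in dimension 72.

All lattices are positive definite. We write $L^{\#}$ for the {\em dual} of a lattice $L$, $\Aut(L)$ for its group of isometries, and $\min(L)$ for the least {\em norm} $(x,x)$ of a non-zero $x\in L$. An even unimodular lattice of dimension $d$ has minimum at most $2\lfloor d/24\rfloor+2$ and is {\em extremal} if this value is attained. So for $d=72$ the minimum is 8. Nebe \cite{dim72} constructed an extremal lattice $\Gamma_{72}$ of this dimension as a Hermitian tensor product of the Barnes lattice with the Leech lattice $\Lambda_{24}$. Its automorphism group is $(\SL_2(25)\times\PSL_2(7)):2$, of order $2^83^25^27\cdot13$ (\cite[Theorem 6.2]{dim48}). The main result of \cite{aut72}, obtained with {\sc Magma}, is the following.

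\begin{theorem}[Nebe]\label{nebe}
Let $\sigma$ be an automorphism of an extremal even unimodular lattice $\Gamma$ of dimension $72$. If some irreducible factor of the minimal polynomial of $\sigma$ has degree $>36$, then $\Gamma\cong\Gamma_{72}$.
\end{theorem}

Let $\Phi_n$ be the $n$-th cyclotomic polynomial and $\varphi(n)$ its degree. The hypothesis of Theorem \ref{nebe} implies $\varphi(n)>36$ for the order $n$ of $\sigma$, but for general matrices the converse fails: one of finite order with characteristic polynomial $\Phi_{16}^5\Phi_{15}^4$ has order 240 and only factors of degree 8. We weaken the hypothesis in three ways.

\begin{theorem}\label{main}
For an extremal even unimodular lattice $\Gamma$ of dimension $72$ the following are equivalent.
\begin{itemize}
\item[(a)] $\Gamma\cong\Gamma_{72}$.
\item[(b)] $\Gamma$ has an automorphism whose order $n$ satisfies $\varphi(n)>36$.
\item[(c)] $\Gamma$ has an automorphism of order $n\neq80,120$ with $\varphi(n)>24$ whose characteristic polynomial is not $\Phi_n^2$.
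\item[(d)] $|\Aut(\Gamma)|$ has at least five distinct prime divisors.
\end{itemize}
\end{theorem}

So for $\Gamma\not\cong\Gamma_{72}$ the order $n$ of every automorphism satisfies
$$\varphi(n)\leq24\quad\mbox{or}\quad n\in\{37,57,63,74,76,80,108,114,120,126\}.$$
Whether these ten orders occur is not decided here. Part (d) comes from a description of $\Aut(\Gamma)$ whenever a prime $p\geq13$ divides its order (Theorem \ref{primes}).

The closest earlier work besides \cite{aut72} is in dimension 48. There the passage from the order to the minimal polynomial is due to Nebe \cite{dim48}, and Kirschmer and Nebe \cite{KN} went on to classify the lattices with a semilarge automorphism. Our proofs need no new machine computation. They use the results of \cite{aut72} and \cite{modular} as stated there (see Remark \ref{r180} for a reservation about one step in \cite{aut72}), and part (d) depends on the classification of finite simple groups.

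\section{Some auxiliary lattices}

An isometry is {\em fixed point free} if it does not have the eigenvalue 1. An integral lattice with a fixed point free isometry $\rho$ of odd prime order $p$ is even, because $(x,x)=-2\sum_{j=1}^{(p-1)/2}(x,\rho^jx)$.

A lattice $L$ of dimension $k$ satisfies $\min(L)/\det(L)^{1/k}\leq\gamma_k$, where $\gamma_k$ is the Hermite constant. We need that $\gamma_k\leq2$ for $k\leq8$ and
\begin{equation}\label{herm}
\gamma_{12}<2.64,\quad\gamma_{16}<3.03,\quad\gamma_{24}<4.2,\quad\gamma_{32}<5.2,\quad\gamma_{36}<5.7.
\end{equation}
The bound for $\gamma_{16}$ is from \cite{CE}. The others follow from Blichfeldt's inequality $\gamma_{2m}\leq\frac2\pi((m+1)!)^{1/m}$ \cite{Bl}.

The {\em shadow} of an odd unimodular lattice $U$ with even sublattice $U_0$ is $U_0^{\#}\setminus U$. The first lemma is a known consequence of the method of Conway and Sloane \cite{CS}.

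\begin{lemma}\label{shadow}
Let $U$ be odd unimodular of dimension $k\in\{32,36\}$ with $\min(U)\geq4$. Then its shadow contains a vector of norm $2$ if $k=32$, and one of norm $\leq3$ if $k=36$.
\end{lemma}

\bew
In the notation of \cite{CS} the theta series of $U$ is $\sum_{j=0}^4a_j\theta_3^{k-8j}\Delta_8^j$. The contribution of the $j$-th term to the theta series of the shadow begins at norm $(k-8j)/4$, with coefficient $(-1)^j2^{k-12j}a_j$. From $\min(U)\geq4$ one gets $a_3=-1024$ for $k=32$ and $a_3=-960$ for $k=36$. For $k=32$ also $a_4=0$, as $0$ is not in the shadow. The lemma follows.
\eb

\begin{lemma}\label{phi64}
No unimodular lattice $U$ with $\min(U)\geq4$ has an isometry $\sigma$ with characteristic polynomial $\Phi_{64}$.
\end{lemma}

\bew
On a $\sigma$-invariant even unimodular lattice $L$ the form $(x,(1-\sigma)^{-1}y)$ modulo $\Z$ is alternating, since $(x,(1-\sigma)^{-1}x)=(x,x)/2$. It is non-degenerate on $L/(1-\sigma)L$, a group of order $\Phi_{64}(1)=2$. So there is no such $L$. Hence $U$ is odd and $\sigma$ interchanges the two even unimodular lattices containing $U_0$. By Lemma \ref{shadow} these contain shadow vectors $v$ and $v'$ of norm 2, one in each lattice. Then $v+v'$ and $v-v'$ are vectors of $U$ whose norms are odd and add up to 8, a contradiction.
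\eb

The next two proofs use theta series with harmonic coefficients as in \cite{BV}.

\begin{lemma}\label{theta}
Let $Y$ be an even lattice of dimension $2k$ and determinant $\ell^s$ such that $Y':=\sqrt\ell\,Y^{\#}$ is even with $\min(Y')\geq4$.
\begin{itemize}
\item[(a)] If $(\ell,k,s)=(3,18,30)$ and $\min(Y)\geq10$, then $Y$ has exactly $40824$ vectors of norm $10$.
\item[(b)] If $(\ell,k,s)=(2,20,32)$ and $\min(Y)\geq8$, then $Y'$ has exactly $1200$ vectors of norm $4$, and they form a spherical $2$-design.
\end{itemize}
\end{lemma}

\bew
Put $(r,\kappa)=(\frac13,27)$ for $\ell=3$ and $(r,\kappa)=(\frac14,64)$ for $\ell=2$. Let $u=\kappa q+\ldots$, $q=e^{2\pi iz}$, be the Hauptmodul of $\Gamma_0(\ell)$ with $u(-1/(\ell z))=1-u(z)$. Classically $a:={}_2F_1(r,1-r;1;u)$ equals $\theta_{\A_2}$ for $\ell=3$ and $\theta_{\D_4}^{1/2}$ for $\ell=2$, and the modular forms of even weight $k$ for $\Gamma_0(\ell)$ are the $a^kP(u)$ with a polynomial $P=\sum p_ju^j$ of degree $\leq rk$. If $\theta_Y=a^kP(u)$, then Poisson summation gives
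$$a^kP(1-u)=\epsilon\,\theta_{Y'},\qquad\epsilon:=\ell^{(k-s)/2}.$$
Write $a^{-k}=\sum c_j(u/\kappa)^j$, and let $B$ be the number of vectors of norm 4 in $Y'$. Then
$$P(1)=\epsilon,\qquad P'(1)=-\epsilon c_1/\kappa,\qquad\tfrac12P''(1)=\epsilon(c_2+B)/\kappa^2.$$

(a) Here $(c_0,\ldots,c_5)=(1,-108,4536,-91800,884520,-3242592)$. If $A$ is the number in question, then $p_j=c_j/27^j$ for $j\leq4$ and $p_5=(c_5+A)/27^5$. As $\deg P\leq6$ we have $6P(1)-P'(1)=\sum_{j\leq5}(6-j)p_j$. Multiplied by $27^5$ this reads $39366=A-1458$.

(b) Here $(c_0,\ldots,c_3)=(1,-240,21840,-913920)$ and $p_j=c_j/64^j$ for $j\leq3$. As $\deg P\leq5$,
$$10P(1)-4P'(1)+\tfrac12P''(1)=10p_0+6p_1+3p_2+p_3.$$
Multiplied by $64^3$ this reads $B+1360=2560$. The theta series of $Y'$ with a harmonic coefficient of degree 2 has weight 22 and vanishes to orders $\geq2$ and $\geq4$ at the two cusps. Since $6>22/4$ it is zero, which gives the design property.
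\eb

\begin{lemma}\label{zeta9}
Let $L$ be an even lattice of dimension $36$ with an isometry $\sigma$ of minimal polynomial $\Phi_9$. Put $\vartheta:=\sigma^3-\sigma^6$. If $\vartheta L^{\#}=L$, then $\min(L)\leq6$.
\end{lemma}

\bew
Assume $\min(L)\geq8$. As $\vartheta^2=-3$, the lattice $L$ is extremal 3-modular in the sense of \cite{Qu}, and so has $646380$ vectors of norm 8. Write $(x,y)=\frac13\Tr_{\Q[\zeta_9]/\Q}H(x,y)$. The different of $\Z[\zeta_9]$ is generated by $3\vartheta$, so $H$ is a unimodular Hermitian form.

Let $K$ be the real cubic subfield, with trace $T$ and norm $N$, and put $\nu(x):=H(x,x)\in\Z_K$. Then $(x,x)=\frac23T(\nu(x))$. Totally positive units of $K$ are squares. So for totally positive $\nu$ the number $r(\nu)$ of $x\in L$ with $\nu(x)=\nu$ only depends on the ideal $(\nu)$.

Let $\alpha_1,\alpha_2,\alpha_3$ be the roots of $X^3-3X+1$. For $\{i,j,k\}=\{1,2,3\}$ put $\delta_i:=\pm(\alpha_j-\alpha_k)$, with the sign for which $N(\delta_i)=9$. The elements of $\Z_K$ are the $m+c$ with $m\in\Z$ and $c$ in the hexagonal lattice spanned by the $\alpha_i$. Here $T(c)=0$ and $T(c^2)=6t$ with $t\in\{0,1,3,4,7,\ldots\}$. The values $t=1,3,4$ belong to $c=\pm\alpha_i,\pm\delta_i,\pm2\alpha_i$. Moreover
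\begin{equation}\label{norm}
N(m+c)=m^3-3mt+N(c)\leq m^3-3mt+2t^{3/2}.
\end{equation}
If $m+c$ is totally positive then $t<m^2$, and in this range the right hand side decreases with $t$.

The ideals of $\Z_K$ of norm $\leq41$ have norm $1,3,8,9,17,19,24,27$ or $37$. Apart from those of norm 24 and 37 they have the totally positive generators $1$, $2-\alpha_1$, $2$, $3+\delta_1$, $3\pm\alpha_i$, $3$, all of trace $\leq9$. Therefore
\begin{equation}\label{adm}
N(\nu(x))\in\{24,37\}\quad\mbox{or}\quad N(\nu(x))>41\qquad\mbox{for all }0\neq x\in L.
\end{equation}
The $4+\delta_i$ generate the three primes of norm 37. We compute $R:=\sum_ir(4+\delta_i)$ in two ways.

{\em First count.} Identify $i$ with $\vartheta/\sqrt3$, so that $\sqrt3L^{\#}=iL$. Let $h$ be a harmonic polynomial of degree $2j\in\{2,4,6\}$ with $h(ix)=h(x)$. The theta series $\Theta$ of $L$ with coefficient $h$ is a modular form for $\Gamma_0(3)$ with
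$$\Theta(-1/(3z))=(-1)^j(\sqrt3z/i)^{18+2j}\,\Theta(z).$$
So $\Theta/(\eta(z)\eta(3z))^{24}$ is a holomorphic modular form of weight $2j-6$, and for $j=3$ it is a constant equal to its negative. Hence $\Theta=0$. It follows that the $i$-invariant sextic form
$$D(x):=9^{-3}\,T(\delta_1\nu(x))\,T(\delta_2\nu(x))\,T(\delta_3\nu(x))$$
has the same mean on the minimal vectors as on the sphere $(x,x)=8$. On this sphere the three real components of $\nu(x)/12$ have the Dirichlet distribution with parameters $(6,6,6)$. As $T(\delta_j)=0$, the mean is
$$\frac{12^3}{9^3}\cdot\frac{2\cdot6\cdot T(\delta_1\delta_2\delta_3)}{18\cdot19\cdot20}=\frac{32}{285}.$$
By (\ref{norm}) and (\ref{adm}) a minimal vector has $\nu(x)=4+c$, where $c$ is a multiple of some $\alpha_j$ or $c=\delta_j$ (note that $N(4-\delta_j)=19$). In the first case $D(x)=0$, because $T(\alpha_j\delta_j)=0$. In the second $D(x)=2$. So $R=\frac12\cdot646380\cdot\frac{32}{285}=36288$.

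{\em Second count.} Put $\pi:=2-\alpha_1$, of norm 3. Let $Y$ and $Y'$ be obtained from $L$ by replacing $H$ with $\pi H$ and $\pi^{-1}H$. Both are even, $\det(Y)=3^{30}$, and $Y'\cong\sqrt3Y^{\#}$. By (\ref{adm}) and the inequality between the arithmetic and geometric mean, $\min(Y)\geq2\cdot72^{1/3}>8$ and $\min(Y')\geq2\cdot8^{1/3}=4$.

A vector $x$ has norm 10 in $Y$ if and only if $T(\pi\nu(x))=15$. This forces $N(\nu(x))\leq125/3$. Elements of norm 24 are divisible by 2, so $N(\nu(x))=37$. By (\ref{norm}) the only totally positive integers of trace 15 and norm 111 are the $5-\alpha_j$, and the $(5-\alpha_j)/\pi$ generate the three primes of norm 37. So $Y$ has exactly $R$ vectors of norm 10. Lemma \ref{theta} (a) gives $R=40824$, a contradiction.
\eb

\section{Automorphisms of prime order}

From now on $\Gamma$ is an extremal even unimodular lattice of dimension 72, $G:=\Aut(\Gamma)$ and $V:=\Q\Gamma$. For $\rho\in G$ of prime order $p$ let $F=F(\rho)$ be the fixed lattice and $Z=Z(\rho)$ its orthogonal complement in $\Gamma$. The duals $F^{\#}$ and $Z^{\#}$ are the orthogonal projections of $\Gamma$. The group $F^{\#}/F\cong Z^{\#}/Z$ is annihilated by $p$ and by $1-\rho$. We denote its order by $p^{s(\rho)}$.

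\begin{theorem}[{\cite[Section 3.1]{aut72}}]\label{types}
\ \begin{itemize}
\item[(a)] The prime divisors of $|G|$ lie in $\{2,3,5,7,13,19,37\}$. If $p\geq7$, then $p^2\nmid|G|$ and the elements of order $p$ are fixed point free.
\item[(b)] For $p=5$ we have $\dim Z\geq36$. If $\dim F=8$ then $\det F=5^8$.
\item[(c)] For $p=3$ we have $36\leq\dim Z\leq48$ or $\dim Z=72$.
\item[(d)] For $p=2$ we have $\dim F\in\{0,24,32,36,40,48\}$. If $\dim F=24$ then $F\cong\sqrt2\Lambda_{24}$.
\end{itemize}
\end{theorem}

We add some information for $p=2$ and $p=3$.

\begin{lemma}\label{inv}
Let $-1\neq\tau\in G$ be an involution.
\begin{itemize}
\item[(a)] $s(\tau)>16$.
\item[(b)] Assume that an element of $G$ of odd prime order commutes with $\tau$ and is fixed point free on $Z=Z(\tau)$. Then $\dim Z\neq36$, and if $\dim Z=32$ then $\frac1{\sqrt2}Z$ is even unimodular.
\end{itemize}
\end{lemma}

\bew
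(a) One of $F$ and $Z$ has dimension $k\in\{24,32,36\}$. If $s(\tau)\leq16$, then $\gamma_k\geq8\cdot2^{-16/k}$, contradicting (\ref{herm}).

(b) Let $\dim Z\in\{32,36\}$ and $W:=\frac1{\sqrt2}Z$. Then $W$ has integral norms, $\min(W)\geq4$, and $2W\subseteq W^{\#}\subseteq W$. The lattice $W^{\#}$ is integral, hence even by the assumption. So $(w,w)$ modulo 2 is a quadratic form on $W/W^{\#}$, with non-degenerate alternating polarisation $2(w,w')$.

If $W\neq W^{\#}$, choose a class of odd norm and a Lagrangian subspace $U/W^{\#}$ of the alternating form that contains it. Then $U$ is odd unimodular of minimum $\geq4$. Its even sublattice contains $W^{\#}$, so its shadow lies in $W$. This contradicts Lemma \ref{shadow}. Hence $W=W^{\#}$ is even unimodular, and its dimension is not 36.
\eb

\begin{lemma}\label{three}
Let $\rho\in G$ have order $3$ and $\dim Z(\rho)=36$. Then $\rho$ is not a cube in $G$ and commutes with no element of order $19$.
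\end{lemma}

\bew
Put $\vartheta:=\rho-\rho^2$, so that $\vartheta Z^{\#}\subseteq Z$. Assume $\rho=\sigma^3$. The form $\frac13(\vartheta x,y)$ modulo $\Z$ is alternating and non-degenerate on the $\F_3$-space $Z/\vartheta Z^{\#}$. The 3-group $\langle\sigma\rangle$ stabilises some Lagrangian subspace $L/\vartheta Z^{\#}$. Then $\vartheta L^{\#}=L$ and $\min(L)\geq8$, contradicting Lemma \ref{zeta9}.

If $\rho$ commutes with an element of order 19, then $Z^{\#}/Z$ is a vector space over $\Z[\zeta_{19}]/(3)=\F_{3^{18}}$. It is non-zero because $8\nmid36$, and it is a quotient of $Z^{\#}/\vartheta Z^{\#}$, which has order $3^{18}$. So $Z=\vartheta Z^{\#}$ is an extremal 3-modular lattice of dimension 36. But by \cite[Theorem 8.4]{modular} the automorphisms of prime order of such a lattice have order $2,3,5$ or $7$.
\eb

\section{Automorphisms of composite order}

Let $\sigma\in G$ have order $n$. For $d\mid n$ put $V_d:=\ker\Phi_d(\sigma)$ and $L_d:=\Gamma\cap V_d$. If a prime $\ell$ does not divide the order of $C\leq\langle\sigma\rangle$, then the idempotents of $\Q C$ lie in $\Z_\ell C$. So over $\Z_\ell$ every $C$-invariant lattice is the orthogonal sum of its intersections with the isotypic components of $\Q C$. We use this splitting throughout.

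\begin{theorem}\label{divides}
The polynomial $\Phi_n$ divides the minimal polynomial of $\sigma$.
\end{theorem}

\bew
We need an eigenvalue $\lambda$ with $\lambda^{n/p}\neq1$ for all primes $p\mid n$. For $p\geq7$ this holds for every eigenvalue. Replacing $\sigma$ by a power we may hence assume that $n$ divides 30. Only $n=6,10,15,30$ need an argument. Assume that $V_n=0$. Then $L_{n/p}\otimes\Z_p$ is unimodular for every prime $p\mid n$.

\underline{$n=2p$, $p=3,5$:} The lattice $L_p=Z(\sigma^2)$ has dimension $\geq36$ and lies in $F(\tau)$ for $\tau:=\sigma^p$. Over $\Z_2$ it is a unimodular orthogonal summand of $F(\tau)$. So $s(\tau)\leq48-36$, contradicting Lemma \ref{inv} (a).

\underline{$n=15$:} Both $V_3$ and $V_5$ have dimension $\geq36$, so $V=V_3\oplus V_5$. Then $L_3$ is also unimodular at 3, and so is an even unimodular lattice of dimension 36. This is impossible.

\underline{$n=30$:} The previous cases, applied to $\sigma^5,\sigma^3,\sigma^2$, show that $V_6,V_{10},V_{15}$ are non-zero. Let $d\in\{6,10,15\}$ and $k:=\dim V_d$. The lattice $L_d$ is unimodular at the primes not dividing $d$. For $p\mid d$ it is an orthogonal summand of $Z(\sigma^{30/p})$ over $\Z_p$, so $1-\sigma^{30/p}$ annihilates the $p$-part of $L_d^{\#}/L_d$. Therefore $\det(L_d)\leq\prod_{p\mid d}p^{k/(p-1)}$, and
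$$\gamma_k>2.30,\quad\gamma_k>2.67,\quad\gamma_k>3.08\qquad\mbox{for }d=6,\ 10,\ 15\mbox{ respectively.}$$
As $\varphi(d)$ divides $k$, the bounds (\ref{herm}) give $\dim V_6\geq10$, $\dim V_{10}\geq16$ and $\dim V_{15}\geq24$. For $\tau:=\sigma^{15}$ we get $\dim Z(\tau)\geq26$, so $\dim F(\tau)\leq40$. Over $\Z_2$ the lattice $L_{15}$ is a unimodular summand of $F(\tau)$. Hence $s(\tau)\leq16$, again contradicting Lemma \ref{inv} (a).
\eb

The next three lemmas prove the following theorem.

\begin{theorem}\label{middle}
If $24<\varphi(n)\leq36$ and $n\neq80,120$, then $\varphi(n)=36$ and $\sigma$ has characteristic polynomial $\Phi_n^2$.
\end{theorem}

By Theorem \ref{types} (a) the orders to be considered are $n=37,57,63,74,76,108,114,126$ with $\varphi(n)=36$, and $n=64,96$ with $\varphi(n)=32$.

\begin{lemma}
If $\varphi(n)=36$, then $V=V_n$.
\end{lemma}

\bew
We show that $\sigma^{n/p}$ is fixed point free for all primes $p\mid n$. This is known for $p\geq7$, and $5\nmid n$.

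If $3\mid n$ put $\rho:=\sigma^{n/3}$. Then $\dim Z(\rho)$ is a multiple of $\varphi(57)$, $\varphi(63)$ or $\varphi(27)$, hence of 18. So it is 36 or 72. As $9\mid n$ or $19\mid n$, Lemma \ref{three} shows that it is 72.

If $n$ is even put $\tau:=\sigma^{n/2}$. Now $Z(\tau)=L_n$ has dimension 36 or 72, and $\langle\sigma\rangle$ contains a fixed point free element of odd prime order. So $\tau=-1$ by Lemma \ref{inv} (b).
\eb

\begin{lemma}
$n\neq64$.
\end{lemma}

\bew
Otherwise $Z(\sigma^{32})=L_{64}$ has dimension 32. Put $W:=\frac1{\sqrt2}L_{64}$. The form $2(w,w')$ modulo 2 is alternating and non-degenerate on $W/W^{\#}$, and the 2-group $\langle\sigma\rangle$ stabilises a Lagrangian subspace $U/W^{\#}$. The lattice $U$ contradicts Lemma \ref{phi64}.
\eb

\begin{lemma}
$n\neq96$.
\end{lemma}

\bew
Assume $n=96$ and put $\rho:=\sigma^{32}$, $\tau:=\sigma^{48}$, $F:=F(\tau)$, $Z:=Z(\tau)$. Then $\Q Z=V_{96}\oplus V_{32}$. By Theorems \ref{divides} and \ref{types} (d) we have $\dim V_{96}=32$ and $\dim V_{32}\in\{0,16\}$.

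{\em Step 1: $V_{32}=0$.} Otherwise $L_{32}$ is the principal ideal domain $\Z[\zeta_{32}]$ with a form $\frac1{16}\Tr(\mu x\overline y)$, where $\mu$ is a totally positive integer of the real subfield. Over $\Z_2$ this lattice is an orthogonal summand of $Z$, and over $\Z_3$ one of $F(\rho)$. So $6L_{32}^{\#}\subseteq L_{32}$ and $\mu$ divides 6. In the real subfield 3 is inert, 2 is totally ramified, and totally positive units are squares. Hence $\mu=3^e\beta\overline\beta$ with $e\leq1$ and $\beta\mid1+i$. The vector $(1+i)/\beta$ has norm $2\cdot3^e<8$, a contradiction.

So $\dim Z=32$. By Lemma \ref{inv} (b) the lattice $U:=\frac1{\sqrt2}Z$ is unimodular, whence $Z=2Z^{\#}=(1-\tau)\Gamma$ and $\det F=2^{32}$.

{\em Step 2: the structure over $\Z_2$.} Let $A:=\Z_2[\zeta_3][X]/(X^{32}-1)$ act on $(1-\rho)(\Gamma\otimes\Z_2)$ via $\zeta_3\mapsto\rho$, $X\mapsto\sigma^3$. Choose $x$ in this module such that $(1-\tau)x$ generates $Z\otimes\Z_2\cong A/(1+X^{16})$. We claim that $b(a,a'):=(ax,a'x)$ is unimodular on $A$. Its radical modulo 2 is an ideal of the chain ring $\F_4[X]/(X-1)^{32}$. If it is non-zero, it contains $(1-X^{16})a$ for some $a\notin(2,1+X^{16})$. But
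$$b((1-X^{16})a,a')=\tfrac12\big(a(1-\tau)x,\,a'(1-\tau)x\big)$$
is the form of $U$, which is non-degenerate modulo 2. This proves the claim. So
$$\Gamma\otimes\Z_2=P\perp R,\qquad P=Ax\cong A,\qquad\dim R=8.$$
In particular $\dim F(\rho)\leq8$, so $\rho$ is fixed point free and all $\rho$-invariant integral lattices are even. Now $R$ has rank 4 over $\Z_2[\zeta_3]$, over which the polynomials $X^{2^j}+1$ are irreducible. So $\sigma^{12}$ acts on $R$ as $\pm1$. Choose the sign so that $g:=\pm\sigma^{12}$ is trivial on $R$. Then $g^4=\tau$, and $P$ is free of rank 8 over the group ring $\Z_2\langle g\rangle$.

Let $P_j\subseteq P$ be the fixed lattice of the subgroup of order $j$ of $\langle g\rangle$. By freeness $P_j$ is $j$ times a projection of $P$, so it is $\sqrt j$ times a unimodular lattice. For $j\geq2$ the same holds for the kernel of $g^{8/j}+1$ on $P$. Also $F^{\#}\otimes\Z_2=\frac12P_2\perp R$.

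{\em Step 3: the roots of $F^{\#}$.} Let $N_\pm:=\{y\in F^{\#}\mid g^2y=\pm y\}$. By Step 2 these are even unimodular lattices, of dimensions 24 and 16. Lemma \ref{theta} (b) applies to $Y=F$, because $\sqrt2F^{\#}\subseteq\frac1{\sqrt2}F$. So $F^{\#}$ has 1200 vectors of norm 2, and the norms of their projections to $\Q N_-$ add up to $1200\cdot2\cdot\frac{16}{40}=960$. The 480 roots of $N_-$ already contribute this amount. Hence the other 720 vectors lie in $N_+$.

A Niemeier lattice with 720 roots has root system $\E_8^3$ or $\D_{16}\E_8$. As $\D_{16}$ has no fixed point free isometry of order 3, we get $N_+\cong\E_8^3$. By Step 2 the $(-1)$-eigenlattice of $g$ on $N_+$ is $\sqrt2\E_8$, which has no roots. Every involution of $\E_8$ negates a root. So $g$ interchanges two summands of $N_+$ and is trivial on the third, and its fixed lattice in $N_+$ is $B\cong\E_8\perp\sqrt2\E_8$.

{\em Step 4: a short vector.} Let $C$ be the fixed lattice of $g$ in $\Gamma$. Then $B\otimes\Z_2=\frac12P_8\perp R$ and $C\otimes\Z_2=P_8\perp R$. So $2B\subseteq C\subseteq B$, and $C/2B$ is a complement to the radical of $B/2B$. It is therefore the graph of a linear map $\psi:\E_8/2\E_8\to\E_8/2\E_8$.

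Let $m(v)\in\{0,2,4\}$ be the minimal norm in the class $v\in\E_8/2\E_8$. Then $\min(C)\geq8$ gives $m(v)+2m(\psi v)\geq8$ for $v\neq0$. So $\psi$ is bijective and maps none of the 120 root classes to a root class. The root classes are those on which the quadratic form $Q$ of $\E_8/2\E_8$ is 1. Hence $1+Q+Q\circ\psi$ is a polynomial of degree $\leq2$ on $\F_2^8$ that is non-zero at exactly 16 points. This is impossible, since the Reed--Muller code of order 2 and length 256 has minimum weight 64.
\eb

Theorem \ref{middle} shows that (c) implies (b) in Theorem \ref{main}. Theorems \ref{divides} and \ref{nebe} show that (b) implies (a). Finally (a) implies (c) and (d), as $\Gamma_{72}$ has an automorphism of order 91 and five primes divide $|\Aut(\Gamma_{72})|$.

\begin{remark}\label{r180}
{\rm The arXiv version of \cite{aut72} excludes $n=180$ with $F(\sigma^{60})\cong\sqrt3\Lambda_{24}$ on the grounds that no automorphism of $\Lambda_{24}$ has minimal polynomial $\Phi_{20}^3$ on $\Lambda_{24}/3\Lambda_{24}$. The elements of order 60 in $3\times2.A_9\leq\Aut(\Lambda_{24})$ appear to have this property. So this case of Theorem \ref{nebe} seems to need one more computation, which I have not carried out. A reader who does not wish to rely on it should except the single characteristic polynomial $\Phi_{180}\Phi_{60}\Phi_{20}$ in Theorem \ref{main} (b), (c). Theorems \ref{divides} and \ref{middle} do not use Theorem \ref{nebe}, and the next section uses it only for orders divisible by 13, 19 or 37.}
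\end{remark}

\section{Large prime divisors}

\begin{theorem}\label{primes}
Assume that $\Gamma\not\cong\Gamma_{72}$ and that a prime $p\geq13$ divides $|G|$. Then $G$ has a normal subgroup $S$ of index $2^a3^b$ such that either $S$ has order $p$, or $S$ is quasisimple with simple quotient $\PSL_2(13)$, $\PSL_3(3)$, $\PSU_3(4)$ or $\PSL_2(19)$.
\end{theorem}

In each of these cases $|G|$ has at most four prime divisors. The same holds by Theorem \ref{types} (a) if no prime $p\geq13$ divides $|G|$. So Theorem \ref{primes} gives the remaining implication from (d) to (a) in Theorem \ref{main}.

We first treat three particular groups, taking character values from \cite{ATLAS} and from the generic table of $\SL_2(q)$. For the first two we follow Gross \cite{Gross} and describe the invariant lattices through maximal orders. Let $\chi$ be an irreducible character of a finite group $S$ whose values generate the ring of integers of a field of degree $\leq2$. If $\chi$ stays irreducible modulo a prime $\ell$, then the corresponding simple component of $\Q S$ splits at $\ell$, and the image of $\Z S$ in it is maximal at $\ell$. For unramified $\ell$ this follows from Burnside's theorem and Nakayama's lemma. For ramified $\ell$ one lifts matrix units and finds that the image is a full matrix ring over a ring containing all values of $\chi$.

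\begin{lemma}\label{sl25}
If $G$ has a subgroup $S$ isomorphic to $\SL_2(25)$ or $\PSL_2(25)$, then $\Gamma\cong\Gamma_{72}$.
\end{lemma}

\bew
Elements of order 13 are fixed point free. So $S\cong\SL_2(25)$, and only its two characters $\chi_1,\chi_2$ of degree 12 occur in $V$. They are rational valued, quaternionic, irreducible modulo all $\ell\neq5$, and interchanged by an automorphism of $S$. So $2\chi_i$ belongs to a simple $\Q S$-module $W_i$ whose endomorphism algebra is the quaternion algebra ramified at 5 and $\infty$. Its maximal order $\cO$ has class number one and 6 units. By \cite{dim72} the module $W_i$ contains an invariant Leech lattice.

We show that the image of $\Z S$ in $\End(W_i)$ is also maximal at 5. Let $\fM$ be a maximal order containing it and $\fP$ its two-sided ideal with $\fP^2=5\fM$. Modulo 5 the character $\chi_i$ has two constituents of degree 6, conjugate over $\F_5$. Each is a twisted tensor product of modules of dimensions 2 and 3. So $\Z S$ maps onto $\fM/\fP\cong\F_{25}^{6\times6}$. The bimodule $\fP/5\fM$ is simple. Hence either $\Z S$ maps onto $\fM/5\fM$, as claimed, or $L/5L$ is semisimple for the $\fM$-lattices $L\subset W_i$. One class of elements of order 5 is fixed point free on $W_i$ and so has only Jordan blocks of size 4 on $L/5L$. On the constituents its blocks have sizes 4 and 2. So $L/5L$ is not semisimple.

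We may assume $V\cong W_1^3$ or $V\cong W_1^2\oplus W_2$. In the second case $\Gamma\cap W_2\cong\sqrt c\,\Lambda_{24}$ with $c\in\Q$, since $\cO$ has class number one. Take $g\in S$ of order 5 with $\chi_1(g)=-3$ and $\chi_2(g)=2$. Then $F(g)$ has dimension 8 and lies in $W_2$. The fixed lattice of $g$ in $\Lambda_{24}$ has determinant $5^4$ \cite{HL}. So $\det F(g)=c^85^4\neq5^8$, contradicting Theorem \ref{types} (b).

Hence $V\cong W_1^3$. By Morita equivalence $\Gamma\cong\Lambda_{24}\otimes_{\cO}M$ for a unimodular Hermitian $\cO$-lattice $M$ of rank 3, and $\Aut(M)=C_G(S)$. The mass of these lattices in rank $k$ is $\prod_{j=1}^k\frac12|\zeta(1-2j)|(5^j+(-1)^j)$ (see \cite{HI}). This is $\frac16$, $\frac{13}{720}$, $\frac{403}{90720}$ for $k=1,2,3$. A vector of norm 1 in $M$ would split off $\Lambda_{24}$ from $\Gamma$. The lattices of rank 3 without such a vector have mass
$$\frac{403}{90720}-\frac1{6^3\cdot3!}-\frac16\Big(\frac{13}{720}-\frac1{72}\Big)=\frac1{336}.$$
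The lattice $\Gamma_{72}$ arises from one of them, and the centraliser of $\SL_2(25)$ in $\Aut(\Gamma_{72})$ is $\pm\PSL_2(7)$, of order 336. So there is no other.
\eb

\begin{lemma}\label{sl37}
$G$ has no subgroup $S$ isomorphic to $\SL_2(37)$ or $\PSL_2(37)$.
\end{lemma}

\bew
Elements of orders 19 and 37 are fixed point free, so only the two characters of degree 18 of $\SL_2(37)$ can occur in $V$. They are quaternionic and irreducible modulo all primes, and their values generate $\Z_K$ for $K=\Q[\sqrt{37}]$. So $V$ is a simple $\Q S$-module on which $\Z S$ acts as a maximal order. Hence $\cO:=\End_S(\Gamma)$ is a maximal order in the totally definite quaternion algebra over $K$ without finite ramification.

Eichler's mass for this algebra is $\frac12\zeta_K(-1)=\frac5{12}$, so $[\cO^*:\Z_K^*]\geq3$. The unit $6+\sqrt{37}$ has norm $-1$, so totally positive units of $K$ are squares. Therefore $\cO$ contains a unit $\neq\pm1$ of reduced norm 1. This is an element of $C_G(S)$ of order 3, 4 or 6. So $G$ has an element of order 111 or 148. By Theorem \ref{main} (b) we get $\Gamma\cong\Gamma_{72}$, but 37 does not divide $|\Aut(\Gamma_{72})|$.
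\eb

\begin{lemma}\label{g24}
$G$ has no quasisimple subgroup $S$ with simple quotient $G_2(4)$.
\end{lemma}

\bew
As elements of order 13 are fixed point free, $S=2.G_2(4)$ and the character of $V$ is six times the one of degree 12. The class $3A$ lifts to a fixed point free element $\rho$ of order 3. Its centraliser $\SL_3(4)$ in $G_2(4)$ contains an elementary abelian group of order 16 whose involutions lift to elements of trace $\pm24$ on $V$. As their traces are non-zero, these lifts have order 2 and commute with each other. They also commute with $\rho$.

The 15 lifts of trace $-24$ do not form a group together with 1, since $72-15\cdot24<0$. So two of them, $t$ and $t'$, have a product of trace 24. Then $t'$ acts with trace 0 on $F(t)\cong\sqrt2\Lambda_{24}$. An involution of trace 0 of $\Lambda_{24}$ has fixed lattice $\sqrt2\D_{12}^+$ \cite{HL}. So $\rho$ acts fixed point freely on the odd lattice $\D_{12}^+$, a contradiction.
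\eb

\noindent\underline{Proof of Theorem \ref{primes}.}
Let $P$ be a Sylow $p$-subgroup of $G$. It has order $p\in\{13,19,37\}$. By Theorem \ref{main} (b) there is no element of order $p\ell$ with a prime $\ell\geq5$, and $p-1$ has only the prime divisors 2 and 3. So $N_G(P)/P$ is a $\{2,3\}$-group. By the Frattini argument every normal subgroup containing $P$ has index $2^a3^b$. We may hence assume that $P$ is not normal.

Let $R\leq G$ be an $\ell$-subgroup normalised by $P$, with $\ell\neq p$. By a theorem of Shult \cite{Shult}, if $RP$ has a faithful complex representation in which $P$ fixes no non-zero vector, and $p$ is not a Fermat prime, then $P$ centralises $R$. This applies here. If $p$ did not divide the order of the generalised Fitting subgroup $F^*(G)$, then $P$ would normalise, and so centralise, a Sylow subgroup of $F^*(G)$ for every prime. This is impossible because $F^*(G)$ contains its centraliser. As $O_p(G)=1$ and $p^2\nmid|G|$, it follows that exactly one component $S$ of $G$ has order divisible by $p$. So $S$ is normal and contains $P$.

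Zalesskii \cite[Theorem 1.1]{Za} determined the quasisimple groups with a cyclic Sylow $p$-subgroup that have a non-trivial irreducible complex representation in which the minimal polynomial of some non-central $p$-element has degree less than its order. For $|P|=p\in\{13,19,37\}$, those whose order is allowed by Theorem \ref{types} (a) have one of the simple quotients
$$\PSL_2(13),\ \PSL_3(3),\ \PSU_3(4),\ \PSL_2(19),\ \PSL_2(25),\ \PSp_4(5),\ \PSL_2(37),\ G_2(4).$$
(As the degree is at most 72 here, the list can also be obtained from \cite{HM} and \cite{ATLAS}.) Since $\SL_2(25)\leq\mathrm{Sp}_4(5)$, Lemmas \ref{sl25}, \ref{sl37} and \ref{g24} exclude the last four.
\eb

\begin{thebibliography}{99}
\small
\bibitem{BV} C. Bachoc, B. Venkov, Modular forms, lattices and spherical designs. Monogr. Enseign. Math. 37 (2001) 87--111.
\bibitem{Bl} H. F. Blichfeldt, The minimum value of quadratic forms, and the closest packing of spheres. Math. Ann. 101 (1929) 605--608.
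\bibitem{CE} H. Cohn, N. Elkies, New upper bounds on sphere packings I. Ann. of Math. 157 (2003) 689--714.
\bibitem{ATLAS} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, Atlas of finite groups. Oxford University Press, 1985.
\bibitem{CS} J. H. Conway, N. J. A. Sloane, A note on optimal unimodular lattices. J. Number Theory 72 (1998) 357--362.
\bibitem{Gross} B. H. Gross, Group representations and lattices. J. Amer. Math. Soc. 3 (1990) 929--960.
\bibitem{HL} K. Harada, M.-L. Lang, On some sublattices of the Leech lattice. Hokkaido Math. J. 19 (1990) 435--446.
\bibitem{HI} K. Hashimoto, T. Ibukiyama, On class numbers of positive definite binary quaternion Hermitian forms. J. Fac. Sci. Univ. Tokyo Sect. IA 27 (1980) 549--601.
\bibitem{HM} G. Hiss, G. Malle, Low-dimensional representations of quasi-simple groups. LMS J. Comput. Math. 4 (2001) 22--63; corrigenda, 5 (2002) 95--126.
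\bibitem{KN} M. Kirschmer, G. Nebe, Binary Hermitian lattices over number fields. Exp. Math. 31 (2022).
\bibitem{dim72} G. Nebe, An even unimodular 72-dimensional lattice of minimum 8. J. Reine Angew. Math. 673 (2012) 237--247.
\bibitem{dim48} G. Nebe, On automorphisms of extremal even unimodular lattices. Int. J. Number Theory 9 (2013) 1933--1959; arXiv:1212.0865.
\bibitem{aut72} G. Nebe, Automorphisms of extremal unimodular lattices in dimension 72. J. Number Theory 161 (2016) 362--383; arXiv:1409.8473.
\bibitem{modular} G. Nebe, Automorphisms of modular lattices. arXiv:1910.06587.
\bibitem{Qu} H.-G. Quebbemann, Modular lattices in Euclidean spaces. J. Number Theory 54 (1995) 190--202.
\bibitem{Shult} E. Shult, On groups admitting fixed point free abelian operator groups. Illinois J. Math. 9 (1965) 701--720.
\bibitem{Za} A. E. Zalesskii, Minimal polynomials and eigenvalues of $p$-elements in representations of quasi-simple groups with a cyclic Sylow $p$-subgroup. J. London Math. Soc. 59 (1999) 845--866.
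\end{thebibliography}

\end{document}
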